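\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\RS}{RS}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{Spheres and Einstein manifolds with many Rarita-Schwinger fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

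\begin{document}

\begin{abstract}
B\"ar and Mazzeo found, in each dimension $n\ge4$, compact spin manifolds with arbitrarily many linearly independent Rarita-Schwinger fields.
Their examples are simply connected and Einstein when $4$ divides $n$, and they run through infinitely many topological types.

We construct simply connected Einstein examples for all $n\ge4$, which is the optimal range, and hyperbolic examples for all $n\ge3$.
Moreover, the manifold can be kept fixed: the standard sphere $S^n$ carries metrics with arbitrarily many Rarita-Schwinger fields for every $n\ge5$, and for odd $n\ge9$ these metrics can be chosen to be Sasaki-Einstein.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we show that a compact spin manifold can have arbitrarily many Rarita-Schwinger fields even if it is required to be simply connected and Einstein, to be hyperbolic, or to be the standard sphere.
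These fields are the $\frac32$-spinors annihilated by the Dirac operator twisted with the tangent bundle.
The equation is overdetermined, so any construction needs a mechanism which disposes of the surplus conditions.

The equation goes back to Rarita and Schwinger \cite{RS}.
Wang \cite{W} related it to deformations of Einstein metrics, and Homma and Semmelmann \cite{HS} determined its solutions on compact symmetric spaces and on manifolds with special holonomy.
Nearly K\"ahler and nearly parallel $\mathsf{G}_2$-manifolds were treated by Ohno and Tomihisa \cite{OT} and by Ohno \cite{O1}.
B\"ar and Mazzeo \cite{BM} proved that the number of solutions is unbounded in each dimension $n\ge4$.
They use an index computation on K\"ahler-Einstein hypersurfaces of growing degree if $4$ divides $n$, and products of these with flat tori otherwise.
Recently Ohno \cite{O2} found Rarita-Schwinger fields on a Berger sphere, and Matsuno \cite{Ma} constructed non-Einstein metrics on $S^3$ with arbitrarily many of them.
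Taking products gives the same on $S^3\times T^{n-3}$.
As far as we know, it has remained open whether the number is unbounded on Einstein manifolds of a given odd dimension, on a sphere of dimension greater than $3$, or among the Einstein metrics on any one manifold.

To state the result, let $M$ be a Riemannian spin manifold with complex spinor bundle $\Sigma M$.
Let $\gamma:TM\otimes\Sigma M\to\Sigma M$ be Clifford multiplication and $\DD$ the twisted Dirac operator on $TM\otimes\Sigma M$.
We put
\[
\RS(M)=\dim_\C\{\psi\in\Gamma(TM\otimes\Sigma M)\mid \gamma(\psi)=0,\ \DD\psi=0\}.
\]
All compact manifolds are connected and without boundary.

\begin{thm}\label{thm:main}
Let $C$ be any positive constant.
\begin{enumerate}[\upshape(i)]
\item For every $n\ge4$ there is a simply connected compact Einstein spin manifold $M^n$ with $\RS(M)>C$.
It can be chosen K\"ahler-Einstein with negative Einstein constant if $n$ is even, and Sasaki-Einstein if $n$ is odd.
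\item For every odd $n\ge9$ the standard sphere $S^n$ has a Sasaki-Einstein metric with $\RS(S^n)>C$.
\item For every $n\ge5$ the standard sphere $S^n$ has a Riemannian metric with $\RS(S^n)>C$.
\item For every $n\ge3$ there is a compact hyperbolic spin manifold $M^n$ with $\RS(M)>C$.
\end{enumerate}
\end{thm}

The range in (i) is optimal, because in dimensions $2$ and $3$ a simply connected compact Einstein manifold is a round sphere.
Together with \cite{Ma}, part (iii) covers all spheres of dimension $n\ge3$ except $S^4$.
We do not know whether it holds for $S^4$, nor whether $\RS$ is unbounded among Einstein metrics on $S^5$, $S^7$ or spheres of even dimension.

The even-dimensional case of (i) is a mild variant of \cite{BM}, with a cohomology group in place of the index.
In odd dimensions there is no index to exploit.
We show instead that on the link of a Brieskorn singularity one particular graded piece of the Jacobian ring produces Rarita-Schwinger fields, and then choose the exponents so that this piece is large.
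The use of such cohomology groups to find eigenvalues on Sasaki-Einstein manifolds is familiar from Kaluza-Klein theory, see \cite{EST}.
The metrics come from the existence theorem of Liu, Sano and Tasin \cite{LST}, which continues work of Boyer, Galicki and Koll\'ar \cite{BGK}.
Our exponents resemble those in \cite{LST} but must satisfy a different arithmetic condition.

For (iii) we use $\mathsf{U}(2)$-invariant metrics and a class of vector-spinors, modelled on the fields in \cite{Ma}, for which the surplus conditions hold automatically.
What remains is a Dirac equation with a magnetic potential on a ball.
Following the idea of Loss and Yau \cite{LY}, see also \cite{DM}, we prescribe the solution and solve for the potential.
Part (iv) rests on a Lefschetz formula.
Such formulas were applied to harmonic spinors on hyperbolic manifolds of dimension $2$ and $4$ by Ratcliffe, Ruberman and Tschantz \cite{RRT}, and the odd-dimensional version is due to Freed \cite{F}.
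Here conjugacy separability of arithmetic lattices is used to prevent cancellation between fixed points.

\section{Rarita-Schwinger fields}

Our Clifford relation is $X\cdot X\cdot\phi=-|X|^2\phi$.
In an orthonormal frame the spin connection is $d+\frac12\sum_{a<b}\ip{\nabla e_a,e_b}\,e_a\cdot e_b$.

\subsection{Einstein manifolds}

The following is a direct consequence of a formula in \cite{BM}.

\begin{lemma}\label{lem:einstein}
On a compact Einstein spin manifold of dimension $n\ge3$ with nonzero scalar curvature we have $\RS(M)=\dim\ker\DD$.
\end{lemma}

\begin{proof}
The orthogonal complement of $\ker\gamma$ is a copy of $\Sigma M$.
By \cite[Sec.~2.3]{BM}, on an Einstein manifold $\DD^2$ preserves both summands and acts on this copy as $(\frac{2-n}{n})^2D^2+\frac4nP^*P$, where $D$ is the Dirac and $P$ the twistor operator.
So if $\DD\psi=0$, then $\gamma(\psi)$ is killed by $D$ and $P$, hence parallel.
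It vanishes because $M$ is not Ricci-flat.
\end{proof}

\subsection{K\"ahler and Sasakian manifolds}\label{ss:kaehler}

Let $(H,J)$ be a Hermitian vector bundle of complex rank $m$, put $\omega=\ip{J\cdot,\cdot}$, and let $K^{1/2}$ be a square root of $\Lambda^{m,0}H^*$.
The associated spinor bundle is $\Lambda^{0,*}\otimes K^{1/2}$.
Vectors of type $(0,1)$ act by contraction, and Clifford multiplication by $\omega$ equals $i(2q-m)$ on $\Lambda^{0,q}\otimes K^{1/2}$.
The metric identifies $\Lambda^{1,0}$ with $H^{0,1}$, on which $J=-i$.
Hence a $K^{1/2}$-valued $(1,q)$-form $\psi$ can be regarded as a vector-spinor, and $\gamma(\psi)$ is a constant multiple of the contraction $\Lambda\psi$ with $\omega$.
If $H$ is the tangent bundle of a K\"ahler manifold, then $\DD$ acts on these forms as $\sqrt2(\db+\db^*)$, see \cite{H}.

Now let $M^{2m+1}$ be a Sasakian spin manifold with Reeb field $\xi$.
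Put $H=\xi^\perp$, so that $\nabla_X\xi=JX$ for $X\in H$.
The spinor bundle of $M$ is that of $H$.
The transverse connection on $H$ is defined by
\begin{equation}\label{eq:transverse}
\nabla_XY=\nabla^T_XY-\ip{JX,Y}\xi,\qquad \nabla_\xi Y=\nabla^T_\xi Y+JY,\qquad X,Y\in\Gamma(H).
\end{equation}
Thus $\nabla^T_\xi$ is the Lie derivative.
Put $\DD_H=\sum_a e_a\cdot\nabla^T_{e_a}$ for an orthonormal frame $(e_a)$ of $H$.

\begin{lemma}\label{lem:sasaki}
For $\psi\in\Gamma(H\otimes\Sigma M)$, with $J$ acting on the first factor,
\[
\DD\psi=\DD_H\psi+\xi\cdot\big(\nabla^T_\xi-\tfrac12\omega\cdot{}+J\big)\psi+\xi\otimes\gamma(J\psi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:transverse}, on spinors $\nabla_X=\nabla_X^T+\frac12\xi\cdot JX$ and $\nabla_\xi=\nabla^T_\xi+\frac12\omega$.
Since $\sum_a e_a\cdot Je_a=2\omega$, the extra terms contribute $-\xi\cdot\omega+\frac12\xi\cdot\omega$ to the Dirac operator.
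For $\psi=Y\otimes\phi$, the extra terms in the derivative of $Y$ contribute
\[
JY\otimes\xi\cdot\phi-\xi\otimes\sum_a\ip{Je_a,Y}e_a\cdot\phi=JY\otimes\xi\cdot\phi+\xi\otimes JY\cdot\phi.\qedhere
\]
\end{proof}

\section{Weighted hypersurfaces}

Let $m\ge2$ and $f=z_1^{a_1}+\dots+z_{m+2}^{a_{m+2}}$ with all $a_i\ge2$.
Put
\[
d=\operatorname{lcm}(a_1,\dots,a_{m+2}),\qquad d_i=d/a_i,\qquad I=d_1+\dots+d_{m+2}-d,
\]
and give $z_i$ the degree $d_i$.
The quotient $X$ of $U=f^{-1}(0)\setminus\{0\}$ by the corresponding $\C^*$-action is a compact K\"ahler orbifold of dimension $m$.
Hodge theory and Serre duality hold on $X$ as on a manifold; see \cite{BG} for background.
Let $\OO(j)$ be the orbifold line bundle whose sections are the functions on $U$ of degree $j$.
Then $K_X=\OO(-I)$.
Since $f^{-1}(0)$ is Cohen-Macaulay, $H^0(X,\OO(j))$ is the part of degree $j$ of $\C[z]/(f)$, and
\begin{equation}\label{eq:vanishing}
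H^q(X,\OO(j))=0\quad\text{for }0<q<m.
\end{equation}
Let $\mu(j)$ be the dimension of the part of degree $j$ of the Jacobian ring $\C[z]/(\partial_1f,\dots,\partial_{m+2}f)$.
This is the number of monomials $\prod z_i^{c_i-1}$ of degree $j$ with $0<c_i<a_i$.

\begin{lemma}\label{lem:jacobi}
For every $\nu\in\Z$ we have $\dim H^{m-1}(X,\Omega^1(-\nu))\ge\mu(d+\nu-I)$.
\end{lemma}

\begin{proof}
The group is dual to $H^1(X,TX(j))$ with $j=\nu-I$.
The tangent bundle of $U$ descends to a bundle $\mathcal T$ on $X$.
The differential of $f$ and the Euler field give exact sequences
\[
0\to\mathcal T(j)\to\bigoplus_i\OO(d_i+j)\to\OO(d+j)\to0,\qquad 0\to\OO(j)\to\mathcal T(j)\to TX(j)\to0.
\]
By the first, the part of degree $d+j$ of the Jacobian ring injects into $H^1(X,\mathcal T(j))$.
By the second and \eqref{eq:vanishing}, this group injects into $H^1(X,TX(j))$.
\end{proof}

\begin{cor}
Theorem~\ref{thm:main}\,(i) holds for even $n$.
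\end{cor}

\begin{proof}
Let $n=2m$ and take all $a_i$ equal to some $a>m+2$ with $a\equiv m\pmod 2$.
Then $X$ is a smooth simply connected hypersurface in $\C P^{m+1}$, and it is spin with $K^{1/2}=\OO(-I/2)$.
By the Aubin-Yau theorem it has a K\"ahler-Einstein metric with negative Einstein constant.
Section~\ref{ss:kaehler} and Lemmas~\ref{lem:einstein} and~\ref{lem:jacobi} give $\RS(X)\ge\mu(\frac12(3a-m-2))$, which tends to infinity with $a$.
\end{proof}

\subsection{Sasaki-Einstein links}

From now on let $n=2m+1$, and let $M^n$ be the link of the singularity of $f^{-1}(0)$.
It is simply connected and spin.
Liu, Sano and Tasin \cite[Thm.~1.4 and Sec.~2.3]{LST} proved that if
\begin{equation}\label{eq:LST}
1<\sum_{i=1}^{m+2}\frac1{a_i}<1+\frac{m+1}{\max_i a_i},
\end{equation}
then $U$ has a Ricci-flat K\"ahler cone metric whose Reeb field $\xi$ is a multiple of the generator of the circle action.
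We identify $M$ with the level set $\{r=1\}$ of the radial function, which is Sasaki-Einstein.

\begin{prop}\label{prop:SE}
Suppose that \eqref{eq:LST} holds and that $\nu=I/(n+1)$ is an integer.
Then $\RS(M)\ge\mu(d+\nu-I)$.
\end{prop}

\begin{proof}
The parallel holomorphic volume form $\Theta$ of the cone is a multiple of the residue form of $f$, so it has degree $I$.
It also satisfies $\mathcal L_\xi\Theta=i(m+1)\Theta$.
Hence $\xi$ is $(m+1)/I$ times the generator of the circle action.
The contraction of $\Theta$ with $r\partial_r$ trivializes $\Lambda^{m,0}H^*$ and is $\nabla^T$-parallel along $H$.
Its square root $s$ trivializes $K^{1/2}$, is parallel along $H$, and satisfies $\nabla^T_\xi s=\frac i2(m+1)s$.

Forms on $X$ with values in $\OO(-\nu)$ are the same as horizontal forms $\alpha$ on $M$ with
\[
\mathcal L_\xi\alpha=-i\nu\,\tfrac{m+1}{I}\,\alpha=-\tfrac i2\alpha .
\]
This identification gives $\OO(-\nu)$ a Hermitian metric whose Chern connection is the horizontal derivative.
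Its curvature is a constant multiple of $\omega$.

Let $\alpha$ be such a form which is $\db$-harmonic of type $(1,m-1)$.
Its total degree is $m$, so the curvature term in the Bochner-Kodaira-Nakano identity vanishes and $\partial^*\alpha=0$.
The K\"ahler identities $[\Lambda,\db]=-i\partial^*$ and $[\Lambda,\db^*]=0$ show that $\Lambda\alpha$ is harmonic of type $(0,m-2)$.
But $H^{m-2}(X,\OO(-\nu))=0$, by \eqref{eq:vanishing} if $m>2$ and because $\nu>0$ if $m=2$.
Thus $\Lambda\alpha=0$.

The vector-spinor $\psi=\alpha\otimes s$ therefore satisfies $\gamma(\psi)=0$ and $\gamma(J\psi)=-i\gamma(\psi)=0$.
Also $\DD_H\psi=0$, since $\alpha$ is harmonic and $s$ is parallel along $H$.
Finally,
\[
\big(\nabla^T_\xi-\tfrac12\omega\cdot{}+J\big)\psi=i\Big(-\frac12+\frac{m+1}2-\frac{m-2}2-1\Big)\psi=0.
\]
By Lemma~\ref{lem:sasaki}, $\psi$ is a Rarita-Schwinger field.
Now apply Lemma~\ref{lem:jacobi}.
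\end{proof}

We next choose the exponents.
Put $s=m$ if $m\le3$ and $s=m-2$ if $m\ge4$, and let
\[
v_1=n,\qquad v_2=n+2,\qquad v_3=\dots=v_s=n+1,\qquad v=n+2,\qquad w=n+1 .
\]
For a positive integer $t$ divisible by $(n(n+1)(n+2))^2$ define
\begin{equation}\label{eq:exponents}
a_i=t/v_i\quad(i\le s),\qquad a_{m+1}=a_{m+2}=2 ,
\end{equation}
and, if $m\ge4$,
\begin{equation}\label{eq:pq}
a_{m-1}=p:=t/v-1,\qquad a_m=q:=t/w-1 .
\end{equation}

\begin{cor}\label{cor:odd}
For large $t$ these exponents satisfy \eqref{eq:LST}, and $\RS(M)\to\infty$ as $t\to\infty$.
In particular, Theorem~\ref{thm:main}\,(i) holds for odd $n$.
\end{cor}

\begin{proof}
The ratio of the largest to the smallest of $a_1,\dots,a_m$ tends to $\frac{n+2}{n}<\frac{m+1}{m}$.
This gives \eqref{eq:LST}.
Since $I/d=\sum_{i\le m}1/a_i$, the monomial $\prod_{i\le m}z_i^{c_i-1}$ has degree $d+\nu-I$ if and only if
\begin{equation}\label{eq:diophantine}
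\sum_{i=1}^m\frac{(n+1)c_i-1}{a_i}=n+1 .
\end{equation}
In particular, $\nu$ is an integer as soon as there is one solution.
For $s<i\le m$ take $c_i=(a_i+1)/(n+1)$, so that the corresponding summand is $1$.
Since $\sum v_i=s(n+1)$, equation \eqref{eq:diophantine} becomes
\[
\sum_{i=1}^s v_ic_i=s+\frac{n+1-m+s}{n+1}\,t .
\]
The right hand side is an integer, is at most $t+s$, and tends to infinity.
As $s\ge2$ and $\gcd(v_1,v_2)=1$, the number of solutions in positive integers tends to infinity.
Each of them satisfies $v_ic_i\le t+s-n(s-1)<t$, that is, $c_i<a_i$.
Proposition~\ref{prop:SE} concludes the proof.
\end{proof}

\subsection{The smooth structure}

Let $m\ge4$.
Both $p$ and $q$ are coprime to $t$, and $wq-vp=1$.
So each of $p$ and $q$ is coprime to all the other exponents.
By Brieskorn's theorems \cite{Br}, recalled in \cite[Sec.~2]{LST}, this has the following consequences.
The link $M$ is a homotopy sphere, and it is the standard sphere if $m$ is even.
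If $m$ is odd, it represents $\tau/8$ times a generator of the finite cyclic group $bP_{n+1}$, where
\[
\tau=\sum_{0<c_i<a_i}\chi\Big(\sum_{i=1}^{m+2}\frac{c_i}{a_i}\Big),\qquad
\chi(y)=\begin{cases}(-1)^{\fl y}&\text{if }y\notin\Z,\\0&\text{if }y\in\Z.\end{cases}
\]

\begin{lemma}\label{lem:signature}
Let $m\ge5$ be odd and $K\ge2$.
There is $t_0\in\N$ such that $K$ divides $\tau$ whenever $t_0$ divides $t$.
\end{lemma}

\begin{proof}
All congruences are modulo $K$.
Put
\[
S(y)=\sum_{c_1,\dots,c_s}\chi\Big(y+\sum_{i=1}^s\frac{c_i}{a_i}\Big),\qquad \sigma(x)=\sum_{c=1}^{q-1}S\Big(x+\frac cq\Big),
\]
where $0<c_i<a_i$.
Then $\tau=-\sum_{b=1}^{p-1}\sigma(b/p)$ and $S(y+1)=-S(y)$.
Since $s$ is odd, the substitution $c_i\mapsto a_i-c_i$ shows that $S$ is even.
The substitution $c\mapsto q-c$ then gives
\begin{equation}\label{eq:symmetry}
\sigma(0)=0,\qquad\sigma(1-x)=\sigma(x).
\end{equation}

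Let $S_j$ and $\chi_j$ be the constant values of $S$ and $\chi$ on the interval $(\frac jt,\frac{j+1}t)$, and let $E$ be the shift $j\mapsto j+1$.
Summing geometric series and using $E^t\chi=-\chi$ we find
\[
(1-E)\prod_{i=1}^s(1-E^{v_i})\,S=\prod_{i=1}^s(1+E^{v_i})\,(1-E)\chi .
\]
As $\chi_0=\dots=\chi_{t-1}$, the numbers $S_0,\dots,S_{t-1}$ obey a homogeneous linear recurrence which is independent of $t$ and has extreme coefficients $\pm1$.
Modulo $K$ they thus agree with a sequence $G$ of period $R$, where $R$ is independent of $t$.
If $R$ divides $t$, then $S(y)\equiv\chi(y)G(\fl{ty})$ whenever $ty\notin\Z$.

Now let $0\le b<p$, and put $x=b/p$, $\theta=qx$ and $j=\fl{vx}$.
From $t=v(p+1)=w(q+1)$ and $v=w+1$ we get
\[
\theta=\frac{vb+x}{w},\qquad t\Big(x+\frac cq\Big)=vb+wc+\frac{v\theta+wc}{q}.
\]
The last number is not an integer for $0<c<q$, because $p,q,t$ are pairwise coprime.
Hence
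\[
\sigma(b/p)\equiv\sum_{c=1}^{q-1}(-1)^{\fl{(\theta+c)/q}}\,G\Big(vb+wc+\Big\lfloor\frac{v\theta+wc}{q}\Big\rfloor\Big).
\]
The two integer parts jump when $c$ reaches $q(1-x)$ or one of the numbers $q(l-vx)/w$ with $j<l\le j+w$.
We have $q(l-vx)/w\le q(1-x)$ if and only if $l\le w$.
So the sum splits into possibly empty sums over ranges $c'\le c<c''$ whose endpoints are
\[
1,\qquad q-\fl\theta,\qquad \big\lceil(ql-\fl{v\theta})/w\big\rceil\quad(j<l\le j+w),\qquad q,
\]
in an order depending only on $j$.
On each range the summand is $\pm G(vb+wc+l')$, with the sign and the integer $l'$ determined by $j$.
Modulo $K$, such a sum depends only on $j$, on $b$ modulo $R$, and on the endpoints modulo $KR$.
Since $\fl\theta=\fl{vb/w}$ and $\fl{v\theta}=\fl{(v^2b+j)/w}$, there is a function $F$, possibly depending on $t$, with
\[
\sigma(b/p)\equiv F(b\bmod R',\,\fl{vb/p}),\qquad R'=w^2KR .
\]

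Suppose that $vKR'$ divides $p+1$.
Divide $\{0,\dots,p\}$ into $v$ consecutive blocks of equal length, numbered $0,\dots,v-1$.
For $b<p$ the number of the block containing $b$ is $\fl{vb/p}$.
The length of a block is a multiple of $KR'$, so the sum of $F$ over each block is congruent to $0$.
Removing the terms $b=0$ and $b=p$ leaves
\[
\tau\equiv F(0,0)+F(-1,v-1).
\]
By \eqref{eq:symmetry}, $F(0,0)\equiv\sigma(0)=0$ and
$F(-1,v-1)\equiv\sigma(\frac{p-R'}p)=\sigma(\frac{R'}p)\equiv F(0,0)$.
\end{proof}

Taking $K=8|bP_{n+1}|$ and combining with Corollary~\ref{cor:odd}, we obtain

\begin{cor}
Theorem~\ref{thm:main}\,(ii) holds.\qed
\end{cor}

\section{Spheres}

In this section $n\ge5$ is arbitrary and $d=n-3$.
We fix an integer $N\ge0$, put $k=N+3$, and construct a metric on $S^n$ with $\RS(S^n)\ge N+1$.

\subsection{Reduction to a ball}

Let $B\subset\R^d$ be the open unit ball, and put
\[
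r=|x|,\qquad \Omega=\frac2{1+r^2},\qquad g_B=\Omega^2|dx|^2,\qquad h_0=\frac{1-r^2}{1+r^2}.
\]
The complement of a great sphere $S^{n-4}$ in the round $S^n$ is $B\times S^3$ with the metric $g_B+h_0^2g_{S^3}$.
Let $X_1,X_2,X_3$ be orthonormal left-invariant vector fields on $S^3$ with $[X_1,X_2]=-2X_3$ and cyclically, and let $\sigma_1,\sigma_2,\sigma_3$ be the dual forms.
We consider metrics
\begin{equation}\label{eq:metric}
g=g_B+h^2(\sigma_1^2+\sigma_2^2)+\ell^2(\sigma_3+A)^2 .
\end{equation}
Here $h,\ell$ are positive functions and $A$ is a real $1$-form on $B$, with $h=\ell=h_0$ and $A=0$ outside a compact subset of $B$.
Each such metric extends smoothly to $S^n$.

We trivialize the tangent and spinor bundles over $B\times S^3$ by the orthonormal frame
\[
E_1=X_1/h,\qquad E_2=X_2/h,\qquad V=X_3/\ell,\qquad F_j=\Omega^{-1}(\partial_j-A(\partial_j)X_3),
\]
and identify the span of $F_1,\dots,F_d,V$ with $\R^{d+1}=\R^d\oplus\R V$.
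Put $\vartheta=E_1+iE_2$, and let $S$ be the space of spinors $s$ with $\vartheta\cdot s=0$.
Then $S$ is an irreducible Clifford module for $\R^{d+1}$, and $E_1\cdot E_2=-i$ on $S$.
The Dirac operator of $g_B$ acts on functions $B\to S$ by
\[
D_B=\Omega^{-(d+1)/2}\Big(\sum_jF_j\cdot\partial_j\Big)\Omega^{(d-1)/2}.
\]
By the Peter-Weyl theorem, the functions $f$ on $S^3$ with $(X_1+iX_2)f=0$ and $X_3f=iNf$ form a space of dimension $N+1$.

\begin{lemma}\label{lem:reduction}
For such an $f$ and for $u:B\to S$ put $\Psi_f(u)=h^{-1}\ell^{-1/2}f\,\vartheta\otimes u$.
Then $\gamma(\Psi_f(u))=0$ and $\DD\Psi_f(u)=\Psi_f(L_gu)$, where
\begin{equation}\label{eq:L}
L_g=D_B-ikA\cdot{}+ieV\cdot{}-\frac\ell4V\cdot dA\cdot{},\qquad e=\frac k\ell-\frac{\ell}{2h^2}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim is the definition of $S$.
Let $X,X'$ be constant combinations of $E_1,E_2$, let $J$ be the rotation with $JE_1=E_2$, and let $W\in\R^{d+1}$.
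The Koszul formula gives
\[
\nabla_W\vartheta=i\ip{\kappa,W}\vartheta,\qquad
\nabla_XX'=-\frac{\ell}{h^2}\ip{JX,X'}V-\ip{X,X'}\grad\log h,
\]
where $\kappa=(\frac2\ell-\frac\ell{h^2})V-2A^\sharp$.
Apart from those obtained by skew-symmetry, the only other nonzero connection coefficients are those among $F_1,\dots,F_d,V$.
They are the same as for the circle bundle metric $g_B+\ell^2(d\varphi+A)^2$.

Let $\phi$ be an $S$-valued function.
Now $\nabla_X\vartheta$ is $\ip{X,\vartheta}$ times a vector independent of $X$, and $\sum_{a=1}^2\ip{E_a,\vartheta}E_a\cdot\phi=\vartheta\cdot\phi=0$.
Hence
\[
\DD(\vartheta\otimes\phi)=\vartheta\otimes(D\phi+i\kappa\cdot\phi).
\]
We compute $D\phi$ for $\phi=fu$.
The derivatives in the directions $E_1,E_2$ contribute $\frac12(\bar\vartheta(f)\,\vartheta\cdot u+\vartheta(f)\,\bar\vartheta\cdot u)=0$.
The derivatives of $f$ in the other directions contribute $iN(V/\ell-A^\sharp)\cdot\phi$.
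The coefficients of $\nabla_W\vartheta$ contribute $\frac i2\kappa\cdot\phi$, and those of $\nabla_XX'$ contribute $(i\ell h^{-2}V+\grad\log h)\cdot\phi$.
The remaining terms are those of the circle bundle, namely $fD_Bu+\frac12\grad\log\ell\cdot\phi-\frac\ell4V\cdot dA\cdot\phi$.
Adding up,
\[
D\phi+i\kappa\cdot\phi=f\big(L_gu+\grad\log(h\ell^{1/2})\cdot u\big).
\]
The factor $h^{-1}\ell^{-1/2}$ removes the last term.
\end{proof}

For the round metric we get $L_0=D_B+ie_0V$ with $e_0=(k-\frac12)/h_0$.
We also write $L_0$ for the closure of this operator on $C_c^\infty(B,S)$ in $L^2(B,g_B;S)$.
The difference $L_g-L_0$ is a compactly supported symmetric operator of order zero.

\begin{lemma}\label{lem:selfadjoint}
The operator $L_0$ is self-adjoint with compact resolvent.
If $L_gu=0$ for some nonzero $u\in\dom L_0$, then $\RS(S^n,g)\ge N+1$.
\end{lemma}

\begin{proof}
For $f\ne0$ the map $\Psi_f$ is a constant multiple of an $L^2$-isometry onto a closed subspace.
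Consider the round metric, and let $\Pi$ be the orthogonal projection onto this subspace.
Smooth sections supported away from $S^{n-4}$ are dense in $H^1$, since the codimension is $4$.
So they form a core for $\DD$.
This core is preserved by $\Pi$, which is given by integration over $S^3$.
By Lemma~\ref{lem:reduction} and the symmetry of $\DD$, the operators $\Pi$ and $\DD$ commute on the core.
Thus $L_0$ is unitarily equivalent to the restriction of $\DD$ to a reducing subspace, which proves the first claim.

If $u$ is as in the second claim, it is a limit of compactly supported functions in the graph norm of $L_g$.
Hence $\Psi_f(u)$ lies in $H^1$ and in the kernel of $\DD$ for the metric $g$, and so it is smooth on $S^n$.
Now let $f$ vary.
\end{proof}

\subsection{A zero mode}

We first ignore the last term in \eqref{eq:L}.
Write $d=2j+\delta$ with $\delta\in\{0,1\}$, so that $j\ge1$.
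Then $\R^{d+1}=\C^j\oplus\R^{1+\delta}$ with $V$ in the second summand, and $S=\Lambda^*\C^j\otimes S'$ with $\dim S'=1+\delta$.
The group $\mathsf U(j)$ acts on $B$, $\R^{d+1}$ and $S$, compatibly with Clifford multiplication, and it commutes with $L_0$.
If $\delta=1$, let $S=S^+\oplus S^-$ be the chiral splitting; if $\delta=0$, put $S^+=S^-=S$.
Let $\HH^\pm$ be the space of equivariant $L^2$-functions $B\to S^\pm$.
Let $\YY$ be the real vector space of smooth, compactly supported, equivariant maps $B\to\R^{d+1}$.

Call $x\in B$ \emph{generic} if its $\C^j$-component is nonzero.
Its stabilizer $\mathsf U(j-1)$ then fixes a subspace $W_x\subset\R^{d+1}$ of dimension $3+\delta$, and subspaces $S_x^\pm\subset S^\pm$ of complex dimension $2$.
For $0\ne s\in S^+_x$ the real linear map $Y\mapsto iY\cdot s$ is injective.
Counting dimensions,
\begin{equation}\label{eq:span}
iW_x\cdot s=\begin{cases}S^-_x&\text{if }\delta=1,\\ \{s'\in S_x^-\mid\re\ip{s',is}=0\}&\text{if }\delta=0.\end{cases}
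\end{equation}

\begin{lemma}\label{lem:zeromode}
There are $Y\in\YY$ and a smooth, nowhere vanishing $u\in\HH^+\cap\dom L_0$ with $L_0u+iY\cdot u=0$.
\end{lemma}

\begin{proof}
Choose a unit spinor $s_0\in S^+$ in $\Lambda^0\C^j\otimes S'$ and put $\hat x=x/r$.
For functions $\alpha,\beta$ of $r$, the function
\[
u=\Omega^{(1-d)/2}(\alpha+i\beta\,\hat x\cdot V)\cdot s_0
\]
is equivariant and takes values in $S^+$.
With $E=\Omega e_0=(2k-1)/(1-r^2)$ one computes
\begin{equation}\label{eq:radial}
\Omega^{(d+1)/2}L_0u=(\alpha'-E\beta)\,\hat x\cdot s_0+i\Big(E\alpha-\beta'-\frac{d-1}r\beta\Big)V\cdot s_0 .
\end{equation}
The system $\alpha'=E\beta$, $\beta'=E\alpha-\frac{d-1}{r}\beta$ has a regular singular point at $r=1$ with exponents $\pm(k-\frac12)$.
Take a nonzero real solution on $(0,1)$ which is $O((1-r)^{k-1/2})$.
It satisfies $(\alpha^2-\beta^2)'=2(d-1)\beta^2/r$, and $\beta$ does not vanish on any interval.
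Hence $\alpha^2-\beta^2<0$ on $(0,1)$.

We keep this solution for $r\ge\frac12$ and modify it for $r<\frac12$ so that $(\alpha,\beta)=(1,0)$ near $r=0$.
If $\delta=1$, we do this within the connected set $\{(\alpha,\beta)\in\C^2\mid\alpha^2\ne\beta^2\}$.
Then $u$ vanishes nowhere, because $(\alpha-i\beta\hat x\cdot V)(\alpha+i\beta\hat x\cdot V)=\alpha^2-\beta^2$.
If $\delta=0$, we do it within $\R^2\setminus\{0\}$.
In this case $iV\cdot s_0=\pm s_0$, so $u$ and $L_0u$ are real combinations of the orthonormal spinors $s_0$ and $\hat x\cdot s_0$.
Hence $u$ vanishes nowhere and $\ip{L_0u,u}$ is real.

In both cases $u$ is smooth and $L_0u$ has compact support.
Since $u/(1-r)\in L^2$, cutting off near $r=1$ shows that $u\in\dom L_0$.
For an orthonormal basis $(b_l)$ of $\R^{d+1}$ put
\[
Y=-|u|^{-2}\sum_l\re\ip{L_0u,ib_l\cdot u}\,b_l\ \in\YY .
\]
Then $iY\cdot u$ is the real orthogonal projection of $-L_0u$ onto $i\R^{d+1}\cdot u$.
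By \eqref{eq:span} it equals $-L_0u$ at generic points, hence everywhere.
\end{proof}

\subsection{The metric}

For $Y\in\YY$ let $A_Y$ be $-1/k$ times the $g_B$-dual of the $\R^d$-component of $Y$, and put $Q(Y)=-\frac14h_0\,V\cdot dA_Y$.
Clifford multiplication by $Q(Y)$ is bounded and symmetric, maps $\HH^\pm$ to $\HH^\mp$, and depends linearly on $Y$.

\begin{prop}
There is a metric $g$ of the form \eqref{eq:metric} with $\RS(S^n,g)\ge N+1$.
In particular, Theorem~\ref{thm:main}\,(iii) holds.
\end{prop}

\begin{proof}
Let $u$ and $Y$ be as in Lemma~\ref{lem:zeromode} and put $T=L_0+iY\cdot{}$.
By Lemma~\ref{lem:selfadjoint}, $T:\HH^+\cap\dom L_0\to\HH^-$ is Fredholm.
The orthogonal complement of its range is $\HH^-\cap\ker T$ and consists of smooth functions.

Suppose that $\zeta\in\HH^-\cap\ker T$ is real orthogonal in $L^2$ to $iY'\cdot u$ for all $Y'\in\YY$.
Take for $Y'$ radial cutoffs of the equivariant field $\sum_l\re\ip{\zeta,ib_l\cdot u}b_l$.
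This shows that the field vanishes.
If $\delta=1$, then \eqref{eq:span} gives $\zeta=0$.
If $\delta=0$, it gives $\zeta=i\rho u$ for a smooth real function $\rho$.
Then $0=T\zeta=i\grad\rho\cdot u$, so $\rho$ is constant.

Let $\lambda$ range over $\R$ if $\delta=0$ and over $\{0\}$ if $\delta=1$.
We have shown that there is a finite-dimensional subspace $\YY_0\subset\YY$ such that
\[
(u',Y',\lambda)\mapsto Tu'+iY'\cdot u+i\lambda u,\qquad u'\in\HH^+\cap\dom L_0,\quad Y'\in\YY_0,
\]
maps onto $\HH^-$.
This map is the derivative at the origin, for $\eps=0$, of the left hand side of
\begin{equation}\label{eq:IFT}
\big(L_0+i(Y+Y')\cdot{}+\eps Q(Y+Y')\cdot{}+i\lambda\big)(u+u')=0 .
\end{equation}
By the implicit function theorem, \eqref{eq:IFT} has solutions $(u',Y',\lambda)$ for all small $\eps>0$, and they tend to zero with $\eps$.
In particular $u+u'\ne0$ for small $\eps$.
Since the first three terms form a symmetric operator, $\lambda=0$.

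It remains to realize the operator in \eqref{eq:IFT} as $L_g$.
Fix a compact set $B_0\subset B$ containing the supports of $Y$ and of all elements of $\YY_0$.
Fix $\eta\in C_c^\infty(B,[0,1])$ with $\eta=1$ on $B_0$, and put
\[
A=A_{Y+Y'},\qquad e=e_0+\ip{Y+Y',V},\qquad \ell=(1-\eta+\eps\eta)h_0 .
\]
For small $\eps$ we have $k/\ell>e$ on $B_0$.
Outside $B_0$ we have $k/\ell\ge k/h_0>e_0=e$.
So $\ell/(2h^2)=k/\ell-e$ defines a smooth positive function $h$, and $h=\ell=h_0$ outside the support of $\eta$.
Since $\ell=\eps h_0$ on the support of $A$, the operator \eqref{eq:L} of the resulting metric is the one in \eqref{eq:IFT}.
Lemma~\ref{lem:selfadjoint} yields the claim.
\end{proof}

\section{Hyperbolic manifolds}

Let $n\ge3$ and write hyperbolic space as $H^n=\mathsf{Spin}_0(n,1)/\mathsf{Spin}(n)$ with base point $o$.
The Cartan involution $\theta$ fixes $\mathsf{Spin}(n)$ and induces the geodesic symmetry at $o$.
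We let it act on the homogeneous spinor bundle by $[g,s]\mapsto[\theta(g),s]$, and on the tangent bundle by its differential $[g,X]\mapsto[\theta(g),-X]$.
In this way $\mathsf{Spin}_0(n,1)\rtimes\ip\theta$ acts unitarily on $TH^n\otimes\Sigma H^n$ and preserves the connection.
The element $\theta$ anticommutes with $\DD$ and acts as $-1$ on the fibre over $o$.

The automorphisms over $\Z[\sqrt2]$ of the form $-\sqrt2x_0^2+x_1^2+\dots+x_n^2$ give a uniform arithmetic lattice of simple type.
Its preimage in $\mathsf{Spin}_0(n,1)$ is $\theta$-invariant.
By Selberg's lemma this preimage has a torsion-free $\theta$-invariant subgroup $\Gamma_0$ of finite index.
Put $\Gamma=\Gamma_0\rtimes\ip\theta$.
Uniform arithmetic lattices of simple type act properly and cocompactly on $\mathrm{CAT}(0)$ cube complexes \cite{BW}, and so they are virtually compact special \cite{A}.
By Minasyan and Zalesskii \cite[Thm.~1.1]{MZ}, a virtually compact special hyperbolic group is conjugacy separable: non-conjugate elements stay non-conjugate in some finite quotient.
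This applies to $\Gamma$.

The group $\Gamma$ has only finitely many conjugacy classes of involutions.
Hence it has a normal subgroup $\Gamma_1\subset\Gamma_0$ of finite index such that every involution in the coset $\Gamma_1\theta$ is conjugate to $\theta$.

\begin{lemma}\label{lem:lefschetz}
Let $\Gamma'\subset\Gamma_1$ be normal of finite index in $\Gamma$, and let $c(\Gamma')$ be the number of elements of $\Gamma_0/\Gamma'$ fixed by $\theta$.
Then the hyperbolic spin manifold $M=\Gamma'\backslash H^n$ satisfies
\[
\RS(M)\ge n\,2^{\fl{n/2}-n}\,c(\Gamma').
\]
\end{lemma}

\begin{proof}
A fixed point of $\theta$ on $M$ lifts to a point of $H^n$ which is fixed by an element of $\Gamma'\theta$.
Since $\Gamma'$ acts freely, this element is an involution.
So it equals $g\theta g^{-1}$ with $g\in\Gamma_0$, and the point is $go$.
Conversely, $go$ projects to a fixed point whenever $g\theta g^{-1}\in\Gamma'\theta$.
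As $\Gamma_0$ acts freely, $\theta$ has exactly $c(\Gamma')$ fixed points on $M$.
At each of them it acts as $-1$ both on the tangent space and on the fibre of $TM\otimes\Sigma M$.

Since $\theta$ interchanges the eigenspaces of $\DD$ for $\lambda$ and $-\lambda$, we have $\tr(\theta|\ker\DD)=\operatorname{Tr}(\theta e^{-t\DD^2})$ for all $t>0$.
As $t\to0$, this trace localizes at the fixed points.
An isolated fixed point $x$ contributes $\tr(\theta_x)/|\det(1-d\theta_x)|$, see \cite[Sec.~6.2]{BGV}.
Therefore
\[
\tr(\theta|\ker\DD)=-c(\Gamma')\,n\,2^{\fl{n/2}}\,2^{-n}.
\]
The absolute value of the left hand side is at most $\dim\ker\DD$, which equals $\RS(M)$ by Lemma~\ref{lem:einstein}.
\end{proof}

\begin{cor}
Theorem~\ref{thm:main}\,(iv) holds.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:lefschetz} it suffices to show that $c(\Gamma')$ is unbounded.
The centralizer of $\theta$ in $\Gamma/\Gamma'$ has order $2c(\Gamma')$.
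Hartley and Meixner \cite{HM} proved that a finite group containing an involution with centralizer of order $c$ has a nilpotent subgroup of class at most $2$ whose index is bounded in terms of $c$.
The finitely generated group $\Gamma$ has only finitely many subgroups of each index.
So if $c(\Gamma')$ were bounded, a single subgroup of finite index in $\Gamma$ would have image of class at most $2$ in every $\Gamma/\Gamma'$.
By residual finiteness this subgroup would be nilpotent, which is impossible for a uniform hyperbolic lattice.
\end{proof}

\end{document}
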